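\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\lk}{lk}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathcal E}
\newcommand{\D}{\mathsf D}
\newcommand{\dd}{\mathbf d}
\newcommand{\de}{\bm\delta}
\newcommand{\h}{\mathsf h}
\newcommand{\HT}{\mathcal H_{\mathsf T}}
\newcommand{\HR}{\mathcal H_{\mathsf R}}
\newcommand{\gT}{\gamma_{\mathsf T}}
\newcommand{\gR}{\gamma_{\mathsf R}}
\newcommand{\LT}{\mathcal L_{\mathsf T}}
\newcommand{\LR}{\mathcal L_{\mathsf R}}
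\newcommand{\BT}{\mathcal B_{\mathsf T}}
\newcommand{\BR}{\mathcal B_{\mathsf R}}
\newcommand{\fH}{\mathfrak H}
\newcommand{\pair}[2]{\langle\!\langle #1,#2\rangle\!\rangle}

\title{First-Kind Boundary Integral Equations for the Dirac Operator\\ beyond Lipschitz Domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
On a Lipschitz boundary in $\R^3$, the first-kind boundary integral operators for the Hodge--Dirac operator are known to be Fredholm, with nullity equal to the sum of the Betti numbers. We remove the Lipschitz hypothesis. On an arbitrary closed topological surface, this statement is equivalent to a pair of scalar Poincar\'e inequalities. It holds for every domain with continuous boundary. On every two-sided $H^1$-extension domain the operators have closed range and the formula for the nullity is valid, even for infinite genus. We bound the stability constant linearly in the extension constant, which is optimal. Extension can be weakened to scalar inequalities in $W^{1,6}$, and a topological sphere shows that no larger exponent suffices. Finally, we characterize the boundaries on which the Dirac trace spaces are dual to each other and the traces are surjective. For closed surfaces of zero volume, this happens exactly when both sides are $H^1$-extension sets.
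\end{abstract}

\section{Introduction}

We study first-kind boundary integral equations on rough boundaries for the Hodge--Dirac operator $\D=\dd+\de$ in $\R^3$. It acts on fields $U=(U_0,U_1,U_2,U_3)$ with values in $\R\times\R^3\times\R^3\times\R$ through
\[
\dd U=(0,\nabla U_0,\curl U_1,\dv U_2),\qquad
\de U=(-\dv U_1,\curl U_2,-\nabla U_3,0),
\]
and satisfies $\D^2=-\Delta$.

Throughout, $\Omega^-$ is a nonempty bounded open set, $\Omega^+=\R^3\setminus\overline{\Omega^-}$, and the two sets have the same boundary $\Gamma$. No regularity is assumed unless it is stated. The Betti numbers $\beta_k=\dim\check H^k(\Gamma;\R)$ are those of \v Cech cohomology. All dimensions take values in $\mathbb N_0\cup\{\infty\}$. A \emph{closed surface} is a compact topological $2$-manifold without boundary, possibly disconnected or wildly embedded.

\subsection{Related work}

Schulz and Hiptmair \cite{SH} introduced two first-kind boundary integral operators for $\D$ on Lipschitz boundaries. They proved that these are Fredholm of index zero with nullity $\beta_0+\beta_1+\beta_2$, identified them as Dirac operators of surface Hilbert complexes, and deduced well-posedness of the mixed boundary integral equations. With Kurz \cite{SHK}, they extended the theory to differential forms on Lipschitz subdomains of Riemannian manifolds. Traces for abstract Hilbert complexes are treated in \cite{HPS}.

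For scalar equations, much rougher boundaries are understood. Claret, Hinz, Rozanova-Pierrat and Teplyaev \cite{CHRT} construct layer potentials on two-sided $H^1$-extension domains. Acoustic scattering by general compact sets has been formulated with densities in $H^{-1}(\R^n)$ supported on the obstacle; see \cite{CWS} and its references. We adopt this view of densities.

The work closest to ours is that of Cervera, Ciarlet, Rozanova-Pierrat and Teplyaev \cite{CCRT}. With \cite{SH} in view, they define vector traces on extension domains and prove Green's formulas for $\D$ on $H^1(\Omega)^8$. They leave open the surjectivity of the tangential trace on fractal boundaries, whose Lipschitz case is in \cite{BCS}. The extension operators for $H(\curl)$ in \cite{HLZ,Licht} also require Lipschitz domains. Compactness for the volume Maxwell problem is known for certain non-Lipschitz domains, including some cusps \cite{PWW}.

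\subsection{Our contributions}

We define the two operators of \cite{SH} for every $\Gamma$ and prove the following.

\begin{itemize}
\item[$\triangleright$] On any closed surface, they are Fredholm with nullity $\beta_0+\beta_1+\beta_2$ \emph{if and only if} two scalar Poincar\'e inequalities hold, one off $\Gamma$ and one on $\Gamma$. Both hold whenever $\Gamma$ is locally the graph of a continuous function (Theorem~\ref{thm:main}).
\item[$\triangleright$] If $\Omega^\pm$ are $H^1$-extension sets, the range is closed and the nullity is $\beta_0+\beta_1+\beta_2$, with no topological hypothesis (Theorem~\ref{thm:main}). This covers all two-sided uniform domains \cite{Jones}, in particular all quasispheres.
\item[$\triangleright$] For connected $\Omega^\pm$, the stability constant is at most linear in the extension constant and does not depend on the genus (Proposition~\ref{prop:const}). Linear growth does occur.
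\item[$\triangleright$] Extension can be replaced by two inequalities in $W^{1,6}$ on each side, together with the Poincar\'e inequality off $\Gamma$, which is necessary. The exponent $6$ is optimal. In particular, the theorem of \cite{SH} fails on some topological sphere for which Rellich's theorem holds on both sides (Theorem~\ref{thm:counter}).
\item[$\triangleright$] Among boundaries of zero volume, we characterize those on which the trace spaces are in duality and all traces are onto (Theorem~\ref{thm:dual}). On these, the boundary integral equations solve the Dirac boundary value problems (Theorem~\ref{thm:solve}).
\end{itemize}

The central step is the short Lemma~\ref{lem:glue}. A charge on $\Gamma$ that can be transported through each of the two sides can also be transported within $\Gamma$. In three dimensions this reduces the problem to scalar questions.

\section{Function spaces and traces}

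All fields are real, and $\|\cdot\|$ and $(\cdot,\cdot)$ refer to $L^2$. Test functions belong to $C_c^\infty(\R^3)$. For a differential operator $L$, the space $H(L,\Omega)$ consists of the $U\in L^2$ with $LU\in L^2$. Fix a ball $B$ of radius $R$ about the origin with $\Gamma\subset\frac12B$. The \emph{sides} of $\Gamma$ are $\Theta^\pm=\Omega^\pm\cap B$. We write $\Theta$ for either side and $\Theta'$ for the opposite one.

Let $\dot H^1$ be the completion of the test functions in the norm $\|\nabla w\|$, and let $\E$ be its dual. With $G(x)=(4\pi|x|)^{-1}$, the inner product of $\E$ is the single-layer energy
\[
(a,c)_\E=(\nabla G*a,\nabla G*c).
\]
The space $\E$ contains $L^{6/5}(\R^3)$, the first derivatives of $L^2$ functions, and the compactly supported elements of $H^{-1}(\R^3)$. Hardy's inequality gives
\begin{equation}\label{eq:hardy}
\|w\|_{L^2(B)}\le2R\|\nabla w\|\quad(w\in\dot H^1),\qquad
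\|f\|_\E\le2R\|f\|\quad(\operatorname{supp}f\subset\overline B).
\end{equation}
A divergence-free $j\in\E^3$ has the Biot--Savart field $\h[j]=\curl G*j$. By the Fourier transform,
\[
\curl\h[j]=j,\qquad\|\h[j]\|=\|j\|_\E,\qquad \h[j]\in H^1(\R^3)^3\ \text{ if also }j\in L^2.
\]

Let $\E_\Gamma$ be the closed subspace of distributions in $\E$ supported in $\Gamma$. The seminorm
\[
\|w\|_{1/2}=\sup\{\langle\rho,w\rangle:\rho\in\E_\Gamma,\ \|\rho\|_\E\le1\},\qquad w\in\dot H^1,
\]
is the distance from $w$ to $C_c^\infty(\R^3\setminus\Gamma)$. It replaces the norm of $H^{1/2}(\Gamma)$, and is defined in the same way for vector fields. The trace spaces are
\[
\HT=\{b\in\E_\Gamma^8:\dd b\in\E^8\},\qquad \HR=\{a\in\E_\Gamma^8:\de a\in\E^8\},
\]
with their graph norms. The formulas
\[
\gT^\mp U=\pm\bigl(1_{\Omega^\mp}\dd U-\dd(1_{\Omega^\mp}U)\bigr),\qquad
\gR^\mp V=\mp\bigl(1_{\Omega^\mp}\de V-\de(1_{\Omega^\mp}V)\bigr)
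\]
define bounded traces $\gT^\mp:H(\dd,\Omega^\mp)\to\HT$ and $\gR^\mp:H(\de,\Omega^\mp)\to\HR$. Put
\[
g^\mp(U,V)=\pm\int_{\Omega^\mp}(\dd U\cdot V-U\cdot\de V).
\]
Then $g^\mp(U,V)=\langle\gT^\mp U,V\rangle$ if $V$ is a test field, and $g^\mp(U,V)=\langle\gR^\mp V,U\rangle$ if $U$ is one. The orthogonal map $\star U=(U_3,U_2,-U_1,-U_0)$ satisfies $\de\star=-\star\dd$ and $\gR\star=\star\gT$. It maps $\HT$ onto $\HR$.

\begin{remark}
For Lipschitz $\Gamma$, these traces are the classical ones, regarded as distributions on $\R^3$. They are onto by Theorem~\ref{thm:dual}, so our spaces are then those of \cite{SH}.
\end{remark}

\begin{definition}
An open set $\Omega$ is an \emph{extension set} if the restriction $H^1(\R^3)\to H^1(\Omega)$ is onto. A side $\Theta$ is \emph{$p$-admissible} if
\[
\|v\|_{L^\infty(\Theta)}\le C\|v\|_{W^{1,p}(\Theta)}\quad\text{and}\quad
\|w\|_{1/2}\le C\|w\|_{W^{1,p}(\Theta)}
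\]
for all $v\in W^{1,p}(\Theta)$ and all test functions $w$.
\end{definition}

The next lemma uses standard arguments. The density estimate in its proof is due to Haj\l asz, Koskela and Tuominen \cite{HKT}.

\begin{lemma}\label{lem:ext}
If $\Omega^\pm$ is an extension set, then $\Theta=\Theta^\pm$ is $6$-admissible, $H^1(\Theta)$ embeds compactly in $L^2(\Theta)$, and
\begin{equation}\label{eq:trace}
\|w\|_{1/2}\le C\|w\|_{H^1(\Theta)},\qquad w\in H^1(\R^3).
\end{equation}
\end{lemma}

\begin{proof}
A cutoff near $\partial B$ and the open mapping theorem give a bounded extension operator on $H^1(\Theta)$. Compactness follows, as does $\|v\|_{L^6(\Theta)}\le C\|v\|_{H^1(\Theta)}$.

We use Stampacchia's lemma \cite[Lemma II.B.1]{KS}. If $f\ge0$ is nonincreasing, $\theta>1$, and $f(s)\le(M/(s-t))^6f(t)^\theta$ for $s>t\ge0$, then $f$ vanishes at $2^{\theta/(\theta-1)}Mf(0)^{(\theta-1)/6}$.

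For $v\in W^{1,6}(\Theta)$ let $f(t)=|\{|v|>t\}|$. The Sobolev inequality for $(|v|-t)_+$ and H\"older's inequality give
\[
(s-t)f(s)^{1/6}\le C\|v\|_{W^{1,6}(\Theta)}f(t)^{1/3}.
\]
The lemma, with $\theta=2$, yields the $L^\infty$ bound.

For $x\in\Gamma$ and $r\le1$ let $f(t)=|\Theta\cap B(x,r-t)|$, with $f(t)=0$ for $t\ge r$. The Sobolev inequality for radial cutoffs gives $f(s)^{1/6}\le C(s-t)^{-1}f(t)^{1/2}$. Since $f>0$ on $[0,r)$, the lemma with $\theta=3$ yields $|\Theta\cap B(x,r)|\ge cr^3$.

Now suppose that $w\in H^1(\R^3)$ vanishes on $\Theta$. Quasi-every point is a Lebesgue point of its quasicontinuous representative \cite[Thm.~6.2.1]{AH}. By the density estimate, this representative vanishes quasi-everywhere on $\Gamma$. Hence $w\in H_0^1(\R^3\setminus\Gamma)$ by \cite[Thm.~9.1.3]{AH}, and $\|w\|_{1/2}=0$. For general $w$, apply this to the difference between $w$ and the extension of $w|_\Theta$. This proves \eqref{eq:trace}, and with it the second admissibility inequality.
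\end{proof}

\begin{lemma}\label{lem:W}
Let $\Theta$ be $6$-admissible, and let $W$ be the closure of the test functions in $W^{1,6}(\Theta)$.
\begin{enumerate}
\item[(i)] $\Theta$ has finitely many components, $W\subset C(\overline\Theta)$, and $\nabla W$ is closed in $L^6(\Theta)^3$.
\item[(ii)] Let $V$ be an open ball, $\varphi\in C^\infty(V)$ and $w\in W$. If $\nabla w=\nabla\varphi$ on $V\cap\Theta$, then $w-\varphi$ is locally constant on $V\cap\overline\Theta$.
\end{enumerate}
\end{lemma}

\begin{proof}
The $L^\infty$ bound gives $W\subset C(\overline\Theta)$. Applied to the indicator of a component, it bounds the volume of that component from below. A bounded sequence in $W$ is uniformly bounded and, by the local Rellich theorem, has a subsequence converging almost everywhere. So $W$ embeds compactly in $L^6(\Theta)$, which implies that $\nabla W$ is closed.

For (ii), take a ball $V'\Subset V$ and $\chi\in C_c^\infty(V)$ equal to $1$ on $V'$. If a component $O$ of $V\cap\Theta$ meets $V'$, then $\chi1_O\in W^{1,6}(\Theta)$ and $1\le C_\chi|O|^{1/6}$. There are therefore only finitely many such components. Thus the continuous function $w-\varphi$ takes finitely many values on $V'\cap\overline\Theta$.
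\end{proof}

\section{Surface potentials and surface Dirac operators}

As in \cite{SH}, the potentials are $\LT a=\D G*a$ for $a\in\HR$ and $\LR b=-\D G*b$ for $b\in\HT$. They belong to $L^2(\R^3)^8$. We write $[\gamma]=\gamma^--\gamma^+$ and $\{\gamma\}=\frac12(\gamma^-+\gamma^+)$.

\begin{lemma}[Jump relations]\label{lem:jump}
Let $|\Gamma|=0$. The restrictions of both potentials lie in $H(\dd,\Omega^\pm)\cap H(\de,\Omega^\pm)$ and are annihilated by $\D$. Moreover,
\[
[\gT]\LT a=0,\qquad[\gR]\LT a=a,\qquad[\gT]\LR b=b,\qquad[\gR]\LR b=0.
\]
\end{lemma}

\begin{proof}
By definition of the traces, the distribution $\dd U$ equals the piecewise derivative minus $[\gT]U$. Likewise, $\de V$ equals the piecewise derivative plus $[\gR]V$. Now
\[
\dd\LT a=\dd G*\de a,\quad \de\LT a=a-\dd G*\de a,\quad
\de\LR b=-\de G*\dd b,\quad \dd\LR b=-b+\de G*\dd b,
\]
and all the convolution terms are in $L^2$.
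\end{proof}

For arbitrary $\Gamma$ we define the symmetric forms
\[
\BT(a,c)=(\de a,c)_\E+(a,\de c)_\E\quad\text{on }\HR,\qquad
\BR(b,e)=\BT(\star b,\star e)\quad\text{on }\HT .
\]
The \emph{first-kind operators} are the induced maps $\HR\to\HR'$ and $\HT\to\HT'$. Proposition~\ref{prop:forms} identifies them with $\gT\LT$ and $\gR\LR$ whenever the trace spaces are in duality. They are unitarily equivalent, so we treat only $\BT$. It is the Dirac form of the complex
\[
X_3\xrightarrow{\ -\nabla\ }X_2\xrightarrow{\ \curl\ }X_1\xrightarrow{\ -\dv\ }X_0=\E_\Gamma ,
\]
where $X_k$ is the component of degree $k$ of $\HR$. Let
\[
\fH=\ker\de\cap(\ran\de)^\perp=\fH_0\oplus\fH_1\oplus\fH_2\oplus\fH_3 .
\]
Let $c_P\in(0,\infty]$ be the best constant in $\|a\|_\E\le c_P\|\de a\|_\E$ for $a\in\HR$ orthogonal to $\ker\de$. The following is a form of the abstract theory in \cite{LS}.

\begin{lemma}\label{lem:hodge}
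The nullspace of the first-kind operator is $\fH$. Its range is closed if and only if $\nabla X_3$, $\curl X_2$ and $\dv X_1$ are closed in the energy norm, that is, if and only if $c_P<\infty$. The inf-sup constant of $\BT$ on $\fH^\perp$ equals $(1+c_P^2)^{-1/2}$.
\end{lemma}

\begin{proof}
The decomposition $\HR=\overline{\ran\de}\oplus\fH\oplus\mathfrak C$, with $\mathfrak C=\HR\cap(\ker\de)^\perp$, is orthogonal in both the energy and the graph inner products. In the latter, $\BT$ is represented by $T+T^*$, where $T=\de:\mathfrak C\to\overline{\ran\de}$. This map is injective and has dense range. Hence $T$ and $T^*$ have the same optimal lower bound, which is $(1+c_P^2)^{-1/2}$.
\end{proof}

By symmetry, the index is zero whenever the operator is Fredholm.

\section{Closed range}

Let $\mathcal C$ be the space of test functions that are locally constant near $\Gamma$. A charge $\rho\in\E_\Gamma$ is \emph{neutral} if it annihilates $\mathcal C$. Every element of $\dv X_1$ is neutral. The two Poincar\'e inequalities of the introduction are
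\begin{align}
\inf_{c\ \text{locally constant}}\|v-c\|_{L^2(B\setminus\Gamma)}&\le C\|\nabla v\|_{L^2(B\setminus\Gamma)},&&v\in H^1(B\setminus\Gamma),\tag{P}\label{P}\\
\inf_{c\in\mathcal C}\|w-c\|_{1/2}&\le C\|\nabla w\|_{1/2},&&w\in C_c^\infty(\R^3).\tag{P$_\Gamma$}\label{PG}
\end{align}
Let $\mathcal N$ be the space of curl-free fields in $L^2(B\setminus\Gamma)^3$, and let $\mathcal G=\nabla H^1(B\setminus\Gamma)$. Inequality \eqref{P} says that $\mathcal G$ is closed. It holds if $H^1$ embeds compactly in $L^2$ on both sides.

\begin{lemma}\label{lem:curl}
The space $\nabla X_3$ is closed. The space $\curl X_2$ is closed if and only if \eqref{P} holds. In every case, $\fH_1\cong\mathcal N/\overline{\mathcal G}$.
\end{lemma}

\begin{proof}
The space $X_3$ consists of the $L^2$ functions that vanish off $\Gamma$, and $\|\nabla u\|_\E=\|u\|$. This gives the first assertion.

Let $Z$ be the divergence-free subspace of $X_1$, and regard $\h$ as a bounded map $Z\to\mathcal N$. For $u\in\mathcal N$, extended by zero to $\Gamma$, let $Ju$ be its distributional curl in $B$. This is supported in $\Gamma$, and $J:\mathcal N\to Z$ is bounded. The field $u-\h[Ju]$ is curl-free in $B$, so it lies in $\mathcal G$.

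We claim that $\curl X_2=\h^{-1}(\mathcal G)$. Suppose that $\h[j]=\nabla v$ on $B\setminus\Gamma$ with $v\in H^1(B\setminus\Gamma)$, and extend $v$ by zero to $\Gamma$. The distribution
\begin{equation}\label{eq:a}
a=\h[j]-\nabla v\quad\text{in }B
\end{equation}
is supported in $\Gamma$ and has curl $j$, so $j\in\curl X_2$. Conversely, if $j=\curl a$ with $a\in X_2$, then $\h[j]=a+\nabla\dv G*a$ and $\dv G*a\in L^2$. Thus $\h[j]\in\mathcal G$.

It follows that $\mathcal G=J^{-1}(\curl X_2)$, and that $\h$ and $J$ are mutually inverse modulo $\curl X_2$ and $\mathcal G$. Since both maps are continuous, the remaining assertions follow.
\end{proof}

\begin{lemma}\label{lem:div}
Every neutral charge lies in $\dv X_1$ if and only if \eqref{PG} holds.
\end{lemma}

\begin{proof}
Assume \eqref{PG} and let $\rho$ be neutral. The functional $\nabla w\mapsto-\langle\rho,w\rangle$ is dominated by $C\|\rho\|_\E\|\nabla w\|_{1/2}$. A Hahn--Banach extension to $(\dot H^1)^3$ with the same bound is an element $j\in\E_\Gamma^3$ with $\dv j=\rho$.

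Conversely, by the open mapping theorem, each neutral $\rho$ equals $\dv j$ with $\|j\|_\E\le C\|\rho\|_\E$. Then $|\langle\rho,w\rangle|\le C\|\rho\|_\E\|\nabla w\|_{1/2}$. The supremum of $\langle\rho,w\rangle$ over neutral $\rho$ in the unit ball is the left side of \eqref{PG}.
\end{proof}

The next lemma is a Mayer--Vietoris argument in the energy norm.

\begin{lemma}[Gluing]\label{lem:glue}
Let $\rho\in\E_\Gamma$ and $j^\pm\in\E^3$. Suppose that $\dv j^\pm=\rho$ and that $j^\pm$ vanishes in $\Omega^\mp$. Then $\rho=\dv j$ for some $j\in X_1$ with $\|j\|_\E\le2\|j^-\|_\E+\|j^+\|_\E$.
\end{lemma}

\begin{proof}
Put $A=\h[j^--j^+]\in L^2$ and
\[
j=j^--\curl(1_{\Omega^-}A).
\]
Both terms vanish in $\Omega^+$. In $\Omega^-$ we have $j=j^+=0$. Finally, $\dv j=\rho$ and $\|\curl(1_{\Omega^-}A)\|_\E\le\|A\|=\|j^--j^+\|_\E$.
\end{proof}

We call $\Gamma$ \emph{continuous} if near each of its points $\Omega^-$ is, after a rotation, the subgraph of a continuous function. Then $H^1(\Theta^\pm)$ embeds compactly in $L^2(\Theta^\pm)$ \cite[Thm.~V.4.17]{EE}, so \eqref{P} holds.

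\begin{proposition}\label{prop:PG}
Inequality \eqref{PG} holds if both sides are $6$-admissible, and also if $\Gamma$ is continuous.
\end{proposition}

\begin{proof}
Let $\rho$ be neutral. By the last two lemmas, it suffices to find, for each side $\Theta$, a field $j\in\E^3$ supported in $\overline\Theta$ with $\dv j=\rho$.

If $\Theta$ is $6$-admissible, $\rho$ extends to a bounded functional on $W$. Let $w\in W$ have zero gradient. By Lemma~\ref{lem:W}(ii), $w$ is locally constant on $\overline\Theta$. It is thus the restriction of an element of $\mathcal C$, and $\rho$ annihilates it. Since $\nabla W$ is closed, the Hahn--Banach theorem gives $j\in L^{6/5}(\Theta)^3$ with $\langle\rho,w\rangle=-\int_\Theta j\cdot\nabla w$ for all $w\in W$. Its extension by zero belongs to $\E^3$.

If $\Gamma$ is continuous, a partition of unity gives a finite sum $\rho=\sum\rho_i$, with $\rho_i\in\E_\Gamma$, and vectors $e_i$ such that $\operatorname{supp}\rho_i+te_i\subset\Theta$ for $0<t\le1$. The field
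\[
j_1=\sum_ie_i\int_0^1\rho_i(\cdot-te_i)\,dt\in\E^3
\]
is supported in $\overline\Theta$. The remainder $\rho'=\rho-\dv j_1=\sum\rho_i(\cdot-e_i)$ has compact support in $\Theta$, so it is bounded on $H^1(\Theta)$. The components of $\Theta$ are finite in number and have disjoint closures. Hence $\rho'$ annihilates the locally constant functions on $\Theta$. By \eqref{P}, it is the divergence of the zero extension of some $j_2\in L^2(\Theta)^3$. Take $j=j_1+j_2$.
\end{proof}

\section{Kernels}

Alexander duality \cite{Bredon} says that $\beta_2$ is the number of bounded components of $\R^3\setminus\Gamma$, and that $\beta_1=\dim H_1(B\setminus\Gamma;\R)$.

\begin{lemma}\label{lem:easy}
We have $\fH_3=0$ and $\dim\fH_2=\beta_2$. The neutral charges have codimension $\beta_0$ in $\E_\Gamma$. Hence $\dim\fH_0\ge\beta_0$, with equality under \eqref{PG}.
\end{lemma}

\begin{proof}
The gradient is injective on $X_3$. The curl-free elements of $X_2$ are the gradients of those $u\in L^2(\R^3)$ that are locally constant off $\Gamma$. Modulo $\nabla X_3$, only one constant for each bounded component of $\R^3\setminus\Gamma$ remains.

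The germs along $\Gamma$ of elements of $\mathcal C$ form $\check H^0(\Gamma;\R)$. We must show that no nonzero germ is annihilated by $\E_\Gamma$. Let $c\in\mathcal C$ be a nonzero constant on a ball centered on $\Gamma$. As $1_{\Omega^-}$ is not almost everywhere constant there, some $\psi\,\partial_l1_{\Omega^-}\in\E_\Gamma$, with $\psi$ a test function supported in that ball, does not annihilate $c$.
\end{proof}

Degree one needs more work. A \emph{cycle} in $\Theta$ is a divergence-free field $z\in C_c^\infty(\Theta)^3$. By de Rham's theorem, cycles modulo $\curl C_c^\infty(\Theta)^3$ represent $H_1(\Theta;\R)$, and a curl-free field $u$ is a gradient exactly when all its \emph{periods} $\int u\cdot z$ vanish. Truncating the potential shows that the elements of $\mathcal N$ with zero periods form $\overline{\mathcal G}$. By Lemma~\ref{lem:curl}, $\dim\fH_1=\beta_1$ therefore follows from the condition
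\begin{equation}\tag{S}\label{S}
\text{a cycle in $\Theta^\pm$ on which every $u\in\mathcal N$ has period zero is null-homologous.}
\end{equation}
The \emph{linking form} on $H_1(\Theta^-;\R)\times H_1(\Theta^+;\R)$ is
\[
\lk(z,z')=\int\h[z]\cdot z'=\int z\cdot\h[z'].
\]
If it is nondegenerate in both arguments, then \eqref{S} holds, because $\h[z']$ is curl-free on the side opposite to $z'$.

\begin{lemma}\label{lem:null}
Let $z$ be a cycle in $\Theta'$ with $\h[z]=\nabla w$ on $\Theta$. Suppose that each $x\in\Gamma$ is the center of a ball $V_x\subset B$ on which $\h[z]$ has a primitive $\varphi_x$ equal to $w$ on $V_x\cap\Theta$. Then $z$ is null-homologous.
\end{lemma}

\begin{proof}
Suppose that the concentric balls of half the radius about $x$ and $y$ meet, and that $V_y$ is no larger than $V_x$. Then $y\in V_x$. The convex set $V_x\cap V_y$ therefore meets $\Theta$, and $\varphi_x=\varphi_y$ on it. So $\h[z]$ has a primitive near $\Gamma$. It also has one outside a ball $B'\Subset B$ containing $\Gamma$ and $\operatorname{supp}z$. Cut off these two primitives and subtract their gradients from $\h[z]$. The result lies in $C_c^\infty(B\setminus\Gamma)^3$ and has curl $z$.
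\end{proof}

A side $\Theta$ is \emph{locally connected along $\Gamma$} if every ball $V$ centered on $\Gamma$ contains a concentric ball $V'$ such that $V'\cap\Theta$ lies in one component of $V\cap\Theta$. Uniform domains have this property. Distinct components of such a side have disjoint closures.

\begin{proposition}\label{prop:S}
\begin{enumerate}
\item[(i)] If both sides are $6$-admissible, then \eqref{S} holds.
\item[(ii)] If both sides are locally connected along $\Gamma$, then $\lk$ is nondegenerate. This applies to every closed surface.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) Let $z$ be a cycle in $\Theta'$ on which all periods vanish. If $j\in L^{6/5}(\Theta)^3$ annihilates $\nabla W$, its zero extension is divergence-free. Then $\h[j]$ is square-integrable and curl-free in $\Theta'$, so
\[
\int_\Theta j\cdot\h[z]=\int\h[j]\cdot z=0 .
\]
Since $\nabla W$ is closed, $\h[z]=\nabla w$ on $\Theta$ for some $w\in W$. The smooth field $\h[z]$ is curl-free near $\Gamma$. By Lemma~\ref{lem:W}(ii), its local primitives differ from $w$ by functions that are locally constant on $\overline\Theta$. Lemma~\ref{lem:null} applies.

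(ii) If a cycle $z$ in $\Theta'$ links no cycle in $\Theta$, then $\h[z]=\nabla w$ on $\Theta$. Let $\varphi$ be a primitive of $\h[z]$ on a small ball $V$ centered on $\Gamma$. Then $w-\varphi$ is constant on $V'\cap\Theta$, and Lemma~\ref{lem:null} applies again.

Local connectedness for closed surfaces is classical, and we recall the argument. Given $V$, choose an open disc $\Sigma\subset\Gamma$ and a concentric ball $V'$ with $\Gamma\cap V'\subset\Sigma\subset V$. Alexander duality gives $\widetilde H_0(V\setminus\Gamma)\cong H_c^2(\Gamma\cap V)$, naturally under inclusion of balls. So the map $\widetilde H_0(V'\setminus\Gamma)\to\widetilde H_0(V\setminus\Gamma)$ factors through $H_c^2(\Sigma)\cong\R$. Thus $V'\setminus\Gamma$ meets at most two components of $V\setminus\Gamma$, and it meets at least one on each side.
\end{proof}

\begin{theorem}\label{thm:main}
The first-kind operators have the following properties.
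\begin{enumerate}
\item[(i)] On a closed surface, they are Fredholm with nullity $\beta_0+\beta_1+\beta_2$ if and only if \eqref{P} and \eqref{PG} hold.
\item[(ii)] If $\Gamma$ is continuous, they are Fredholm of index zero with nullity $\beta_0+\beta_1+\beta_2$.
\item[(iii)] If both sides are $6$-admissible, their nullity is $\beta_0+\beta_1+\beta_2$, and their range is closed if and only if \eqref{P} holds.
\item[(iv)] If $\Omega^\pm$ are extension sets, their range is closed and their nullity is $\beta_0+\beta_1+\beta_2$. They are Fredholm, of index zero, if and only if $\beta_1<\infty$.
\end{enumerate}
\end{theorem}

\begin{proof}
We use Lemmas~\ref{lem:hodge}, \ref{lem:curl} and \ref{lem:easy} throughout.

On a closed surface the Betti numbers are finite, $\dim\fH_2=\beta_2$, and $\dim\fH_1=\beta_1$ by Proposition~\ref{prop:S}(ii). The property in (i) thus means that $\curl X_2$ is closed and that $\dv X_1$ is closed of codimension $\beta_0$. The first condition is \eqref{P}. The second says that $\dv X_1$ contains all neutral charges, which is \eqref{PG} by Lemma~\ref{lem:div}.

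Part (ii) follows from (i) and Proposition~\ref{prop:PG}. Part (iii) follows from Propositions~\ref{prop:PG} and \ref{prop:S}(i).

For (iv), Lemma~\ref{lem:ext} gives \eqref{P} and the hypothesis of (iii). Each side has finitely many components, so $\beta_2<\infty$. The Mayer--Vietoris sequence for $\overline B=\overline{\Theta^-}\cup\overline{\Theta^+}$ shows that $\check H^0(\overline{\Theta^-})\oplus\check H^0(\overline{\Theta^+})\to\check H^0(\Gamma)$ is onto. Hence $\beta_0<\infty$ as well.
\end{proof}

\section{Boundary integral equations}

To pass from $\BT$ to boundary value problems, one needs surjective traces and a duality between the trace spaces. We now determine when these are available.

\begin{theorem}\label{thm:dual}
Let $|\Gamma|=0$. The following are equivalent.
\begin{enumerate}
\item[(a)] There is a bounded bilinear form on $\HT\times\HR$ with $\pair b{\gR^-V}=\langle b,V\rangle$ for all $b\in\HT$ and all test fields $V$.
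\item[(b)] The four traces $\gT^\pm$, $\gR^\pm$ are onto.
\item[(c)] Every field in $H^1(\Omega^\pm)$, $H(\curl,\Omega^\pm)$ or $H(\dv,\Omega^\pm)$ extends to the same class on $\R^3$.
\item[(d)] $\Omega^\pm$ are extension sets, distinct components of one side have disjoint closures, $\beta_1<\infty$, and $\lk$ is nondegenerate.
\end{enumerate}
In this case the form in (a) identifies $\HT$ with $\HR'$, and
\begin{equation}\label{eq:green}
g^\mp(U,V)=\pair{\gT^\mp U}{\gR^\mp V},\qquad U\in H(\dd,\Omega^\mp),\ V\in H(\de,\Omega^\mp).
\end{equation}
\end{theorem}

\begin{proof}
\emph{(a) implies (b).} For any $\ell\in\HR'$, there are $f,k\in L^2(\Omega^\mp)^8$ with $\ell(\gR^\mp V)=(f,V)+(k,\de V)$ on $H(\de,\Omega^\mp)$. The left side vanishes for $V\in C_c^\infty(\Omega^\mp)^8$, so $f=-\dd k$. With $U=\mp k$ we obtain
\begin{equation}\label{eq:riesz}
\ell(\gR^\mp V)=g^\mp(U,V),\qquad V\in H(\de,\Omega^\mp).
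\end{equation}
Take $\ell=\pair b\cdot$. Test fields satisfy $\gR^+V=\gR^-V$, so \eqref{eq:riesz} gives $\gT^\mp U=b$. Applying $\star$ gives the result for $\gR^\mp$.

\emph{(b) and (c) are equivalent.} Two fields on $\Omega^\pm$ combine to an element of $H(\dd,\R^3)$ exactly when their traces $\gT^\pm$ agree. So (c) says that $\gT^+$ and $\gT^-$ have the same range. The sum of these two ranges is $\HT$, by Lemma~\ref{lem:jump}.

\emph{(c) implies (a).} By extension and mollification, test fields are dense in $H(\dd,\Omega^-)$ and $H(\de,\Omega^-)$. Hence $g^-(U,V)$ vanishes if $\gT^-U=0$ or $\gR^-V=0$. By (b) and the open mapping theorem, $g^-$ descends to a bounded form on $\HT\times\HR$, which satisfies (a). For fields on all of $\R^3$ we have $g^+=g^-$, so \eqref{eq:green} holds on both sides. The induced map $\HT\to\HR'$ is injective by (a) and onto by \eqref{eq:riesz}.

\emph{(c) implies (d).} The sets $\Omega^\pm$ are extension sets, so \eqref{P}, \eqref{PG} and \eqref{S} hold. Let $\mathcal N(\Theta)$ denote the curl-free $L^2$ fields on one side. Using (c) and a cutoff, extend $u\in\mathcal N(\Theta)$ to $\tilde u\in H(\curl,B)$ so that $j=\curl\tilde u$ has compact support in $B$. The extension can be chosen linear and bounded in $u$. The field $j\in L^2$ is divergence-free and vanishes on $\Theta$, and $\tilde u-\h[j]$ is a gradient in $B$.

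Since $\h[j]\in H^1$, the map $u\mapsto\h[j]|_\Theta$ is compact on $\mathcal N(\Theta)$. It induces the identity on the Banach space $\mathcal N(\Theta)/\nabla H^1(\Theta)$, which is therefore finite-dimensional. Thus $\beta_1=\dim\fH_1<\infty$.

Let $z$ be a cycle in $\Theta$ that links no cycle in $\Theta'$. By \eqref{P} and extension, $\h[z]=\nabla w$ on $\Theta'$ for some $w\in H^1(\R^3)$. For $u$ and $j$ as above,
\[
\int u\cdot z=\int\h[j]\cdot z=\int j\cdot\h[z]=\int j\cdot\nabla w=0 .
\]
By \eqref{S}, $z$ is null-homologous. So $\lk$ is nondegenerate.

Finally, suppose that two components $O_1,O_2$ of $\Omega\in\{\Omega^\pm\}$ share a boundary point $x$. We may assume that $O_1$ is bounded. Choose charges $\rho_i=\psi_i\,\partial_{l_i}1_{O_i}$ of total mass one, supported so near $x$ that they lie on one component of $\Gamma$. This is possible because $\beta_0<\infty$. Then $\rho=\rho_1-\rho_2$ is neutral, so $\rho=\dv j$ with $j\in X_1$. By (b), $j=1_\Omega\curl v-\curl(1_\Omega v)$ for some $v\in H(\curl,\Omega)$. Let $w\in H^1(\R^3)$ equal $1_{O_1}$ on $\Omega$. Then
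\[
1=\langle\rho,w\rangle=-\int_\Omega\curl v\cdot\nabla w=0,
\]
a contradiction.

\emph{(d) implies (c).} Let $\Omega\in\{\Omega^\pm\}$ and $\Theta=\Omega\cap B$. After a cutoff, it suffices to extend fields $u$ that vanish outside a compact subset of $B$.

If $u\in H(\dv,\Omega)$, put $\rho=1_\Omega\dv u-\dv(1_\Omega u)\in\E_\Gamma$. By \eqref{eq:trace}, $\rho$ is bounded on $H^1(\Theta')$. So $\rho=f+\dv v$, where $f$ and $v$ are $L^2$ fields on $\Theta'$ extended by zero. Then $1_\Omega u+v\in H(\dv,\R^3)$.

If $u\in H(\curl,\Omega)$, put $f=1_\Omega\curl u$. The charge $\rho=\dv f=\dv(f-\curl(1_\Omega u))$ lies in $\dv X_1$, so it is neutral. It is bounded on $H^1(\Theta')$ by \eqref{eq:trace}. It annihilates the locally constant functions on $\Theta'$, since the finitely many components have disjoint closures. By \eqref{P}, $\rho=\dv j$ for some $j\in L^2(\Theta')^3$, extended by zero.

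Now $A=\h[f-j]$ belongs to $H^1(\R^3)^3$, and $u-A$ is curl-free in $\Theta$. As $\lk$ is a nondegenerate pairing of finite-dimensional spaces, there is a cycle $z'$ in $\Theta'$ such that $u-A-\h[z']$ has zero periods in $\Theta$. By \eqref{P} and extension,
\[
u=A+\h[z']+\nabla w\quad\text{on }\Theta,\qquad w\in H^1(\R^3).
\]
The right side lies in $H(\curl,\R^3)$. Multiplying it by a function in $C_c^\infty(B)$ equal to one on the support of $u$ gives the extension.
\end{proof}

Proposition~\ref{prop:S}(ii) disposes of the topological conditions in the main cases.

\begin{corollary}
On a closed surface of zero volume, (a)--(c) hold if and only if $\Omega^\pm$ are extension sets. If both sides are uniform domains, they hold if and only if $\beta_1<\infty$.
\end{corollary}

Here uniform domains are extension sets by \cite{Jones}, and their boundaries have zero volume by the density estimate in Lemma~\ref{lem:ext} and Lebesgue's density theorem.

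\begin{remark}
The space $X_1$ plays the role of $H^{-1/2}(\dv_\Gamma,\Gamma)$. With this target, Theorem~\ref{thm:dual} answers the surjectivity question of \cite{CCRT} for connected two-sided extension domains. The interior and exterior tangential traces are both onto if and only if $\beta_1<\infty$ and $\lk$ is nondegenerate. Indeed, once $H^1$-extension is known, the proof of (d) uses only the extension of $H(\curl)$ fields.
\end{remark}

\begin{proposition}\label{prop:forms}
Under the conditions of Theorem~\ref{thm:dual},
\[
\pair{\gT\LT a}c=\BT(a,c),\qquad\pair e{\gR\LR b}=\BR(b,e).
\]
\end{proposition}

\begin{proof}
Write $c=\de\dd G*c+\dd G*\de c$. For test fields $U$ we obtain
\[
\pair{\gT U}c=\langle c,U\rangle=(\dd G*c,\dd U)+(\dd G*\de c,U).
\]
By density, the outer terms agree for all $U\in H(\dd,\R^3)$. Take $U=\D G*a$, so that $\dd U=\D G*\de a$. The ranges of $\dd$ and $\de$ are orthogonal in $L^2(\R^3)^8$, and $\D G*$ is an isometry from $\E^8$ to $L^2$. The right side is therefore $(c,\de a)_\E+(\de c,a)_\E$. The second identity follows in the same way, with $\dd$ and $\de$ interchanged.
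\end{proof}

\section{Solvability}

For $\ell\in\HR'$, the mixed problem asks for $(a,q)\in\HR\times\fH$ with
\begin{equation}\label{eq:mixed}
\BT(a,c)+(q,c)_\E=\ell(c)\quad\text{for all }c\in\HR,\qquad a\perp\fH .
\end{equation}

\begin{theorem}\label{thm:solve}
Suppose that $\Gamma$ is continuous, or that $\Omega^\pm$ are extension sets, or more generally that \eqref{P} and \eqref{PG} hold. Then \eqref{eq:mixed} has a unique solution, and
\[
\|a\|_{\HR}\le(1+c_P^2)^{1/2}\|\ell\|_{\HR'},\qquad\|q\|_\E\le\|\ell\|_{\HR'} .
\]
Assume in addition the conditions of Theorem~\ref{thm:dual}. Let $b\in\HT$ satisfy $\pair b{\gR^-V}=0$ for all $V\in H(\dd,\Omega^-)\cap H(\de,\Omega^-)$ with $\D V=0$ and $\gT^-V=0$. Take
\[
\ell=\pair{\tfrac12b-\{\gT\}\LR b}{\cdot\,}.
\]
Then $q=0$, and $U=\LT a+\LR b$ solves $\D U=0$ in $\Omega^-$ with $\gT^-U=b$. The corresponding statements for $\BR$ follow by applying $\star$.
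\end{theorem}

\begin{proof}
By Lemmas~\ref{lem:curl} and \ref{lem:div}, $c_P<\infty$. The element $q$ represents $\ell|_\fH$, and Lemma~\ref{lem:hodge} provides $a$ and its bound.

For the second part put $Y=\LR b$, so that $\ell=-\pair{\gT^+Y}{\cdot\,}$. Let $c\in\fH$ and $V=\LT c$. Then $\dd V=\de V=0$ off $\Gamma$, and $\gT V=0$ by Proposition~\ref{prop:forms}. Since $\dd Y=-\de Y$ off $\Gamma$, formula \eqref{eq:green} gives
\[
\pair{\gT^\mp Y}{\gR^\mp V}=g^\mp(Y,V)=g^\mp(V,Y)=\pair{\gT^\mp V}{\gR^\mp Y}=0 .
\]
Using $c=[\gR]V$ and $b=[\gT]Y$, we find
\[
\ell(c)=-\pair{\gT^+Y}{\gR^-V}=\pair b{\gR^-V}=0 .
\]
Hence $q=0$ and $\gT\LT a=-\gT^+Y$. Therefore $\gT^-U=[\gT]Y=b$.
\end{proof}

\begin{proposition}\label{prop:const}
Suppose that $\Theta^\pm$ are connected and that each $v\in H^1(\Theta^\pm)$ has an extension $\tilde v\in H^1_{\rm loc}(\R^3)$ with $\|\nabla\tilde v\|\le\Lambda\|\nabla v\|_{L^2(\Theta^\pm)}$. Then
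\[
c_P\le C_0R\Lambda
\]
with an absolute constant $C_0$.
\end{proposition}

\begin{proof}
Note that $\Lambda\ge1$, and that $\tilde v$ differs from an element of $\dot H^1$ by a constant. We bound the norm of a preimage for each of the three differentials.

On $X_3$, \eqref{eq:hardy} gives $\|u\|_\E\le2R\|\nabla u\|_\E$.

Let $\rho$ be neutral. By \eqref{eq:trace}, $\langle\rho,w\rangle$ depends only on $w|_{\Theta^\pm}$. Hence $|\langle\rho,w\rangle|\le\Lambda\|\rho\|_\E\|\nabla w\|_{L^2(\Theta^\pm)}$. So $\rho=\dv j^\pm$ with $j^\pm\in L^2(\Theta^\pm)^3$ and $\|j^\pm\|\le\Lambda\|\rho\|_\E$. By \eqref{eq:hardy} and Lemma~\ref{lem:glue}, $\rho$ has a preimage in $X_1$ of energy norm at most $6R\Lambda\|\rho\|_\E$.

Let $j\in\curl X_2$. By \eqref{eq:hardy}, the function $v$ in \eqref{eq:a} can be chosen with $\|v\|\le2R\Lambda\|j\|_\E$. Take $\chi\in C_c^\infty(B)$ with $0\le\chi\le1$, $\chi=1$ on $\frac12B$ and $|\nabla\chi|\le4/R$. For test fields $\phi$,
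\[
|\langle a,\phi\rangle|=\Bigl|\int\h[j]\cdot\chi\phi+v\dv(\chi\phi)\Bigr|
\le C\bigl(R\|j\|_\E+\|v\|\bigr)\|\nabla\phi\| .\qedhere
\]
\end{proof}

\section{Optimality}

The example below consists of split rings, the resonators familiar from the theory of metamaterials \cite{BS}. A narrow gap makes a charge cheap, whereas the current that transports it must go around the ring.

\begin{theorem}\label{thm:counter}
\begin{enumerate}
\item[(i)] There is a surface $\Gamma$ homeomorphic to a sphere, and polyhedral away from one point, on which the first-kind operators do not have closed range. Both of its sides are $p$-admissible for every $p>6$, and $H^1(\Theta^\pm)$ embeds compactly in $L^2(\Theta^\pm)$.
\item[(ii)] There are Lipschitz polyhedra in a fixed ball whose optimal constants $\Lambda$ in Proposition~\ref{prop:const} tend to infinity and satisfy $c_P\ge c\Lambda$ with a fixed $c>0$.
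\end{enumerate}
\end{theorem}

\begin{proof}
\emph{Step 1: one cell.} In the cube $K=(-5,5)^3$, consider the arch and the gap
\[
A=\bigl([0,3]\times[0,1]\times[0,3]\bigr)\setminus\bigl((1,2)\times[0,1]\times[0,2)\bigr),\qquad
S_\varepsilon=[2,3]\times[0,1]\times[0,\varepsilon],
\]
where $0<\varepsilon<\frac12$. Let $M$ be the interior of $K\cap(A\cup\{x_3\le0\})$, and put
\[
M_\varepsilon=M\setminus S_\varepsilon,\qquad N=K\setminus\overline M,\qquad N_\varepsilon=K\setminus\overline{M_\varepsilon}.
\]
These are Lipschitz domains. The set $M_\varepsilon$ is the ground together with a hook whose free end hangs at height $\varepsilon$. In what follows, $\lesssim$ is uniform in $\varepsilon$.

Let $u\in H^1(M_\varepsilon)$ vanish on the ground $\{x_3<0\}$. The set $M_\varepsilon$ is a chain of four boxes whose sides and overlaps are bounded below. Hence
\begin{equation}\label{eq:in1}
\|u\|_{L^2}\lesssim\|\nabla u\|_{L^2},\qquad\|u\|_{L^\infty}\lesssim\|\nabla u\|_{L^p}\quad(p>3).
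\end{equation}
Fill the gap with $(x_3/\varepsilon)\,u(x_1,x_2,2\varepsilon-x_3)$. The integral of $u^2$ over the layer $\varepsilon<x_3<2\varepsilon$ of the free end is $\lesssim\varepsilon\|u\|_{H^1}^2$. So we obtain a function on $M$ of $H^1$ norm $\lesssim\varepsilon^{-1/2}\|\nabla u\|$. Extending from $M$ and cutting off away from $A$ gives an extension with
\begin{equation}\label{eq:in2}
\tilde u\in H_0^1(K),\qquad\|\nabla\tilde u\|\lesssim\varepsilon^{-1/2}\|\nabla u\|_{L^2(M_\varepsilon)} .
\end{equation}

Next let $u\in W^{1,p}(N_\varepsilon)$ vanish on $N$, where $2\le p<\infty$. Extend it by zero from the gap to $\R^2\times(0,\varepsilon)$. Integration in $x_1$ gives $\|u\|_{L^p}\lesssim\|\nabla u\|_{L^p}$. Continue $u$ by repeated even reflection in $x_3$, and multiply by a fixed cutoff in $x_3$ that equals one on $[0,\frac12]$ and is supported in $(-1,1)$. The result is supported in $\overline M$, so it is an extension of $u$. It satisfies
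\begin{equation}\label{eq:out}
\tilde u\in W_0^{1,p}(K),\qquad\|\nabla\tilde u\|_{L^p}\lesssim\varepsilon^{-1/p}\|\nabla u\|_{L^p(N_\varepsilon)} .
\end{equation}

\emph{Step 2: the surface.} For $k\ge1$ put
\[
r_k=2^{-k}/20,\qquad\varepsilon_k=r_k^2/k,\qquad T_kx=(2^{-k},0,0)+r_kx .
\]
The cubes $T_kK$ have disjoint closures. With $Q=(-1,1)^2\times(-1,0)$, define
\[
\Omega^-=Q\cup\bigcup_kT_kM_{\varepsilon_k}.
\]
Its boundary arises from $\partial Q$ by replacing disjoint squares with discs whose diameters tend to zero. It is a topological sphere, polyhedral away from the origin.

\emph{Step 3: admissibility and compactness.} Fix $p>6$. For $v\in W^{1,p}(\Theta^-)$, subtract an extension of $v|_Q$. The remainder $u$ vanishes on $Q$. By \eqref{eq:in1} and scaling, $\|u\|_{L^\infty}\lesssim\|\nabla u\|_{L^p}$. By \eqref{eq:in2} and H\"older's inequality, the part of $u$ in cell $k$ has an extension $u_k\in H_0^1(T_kK)$ with
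\[
\|\nabla u_k\|\lesssim\varepsilon_k^{-1/2}r_k^{3/2-3/p}\|\nabla u\|_{L^p}
=k^{1/2}r_k^{1/2-3/p}\|\nabla u\|_{L^p}.
\]
These bounds are summable because $p>6$.

For the exterior, let $\mathcal O^-=Q\cup\bigcup_kT_kM$ and $\mathcal O^+=B\setminus\overline{\mathcal O^-}$. Functions on $\mathcal O^+$ extend boundedly in $W^{1,s}$ for $2\le s<\infty$. To see this, fill each arch by extending from $T_kN$ with a scale-invariant bound on the gradient, and then extend from the Lipschitz domain $B\setminus\overline Q$.

For $v\in W^{1,p}(\Theta^+)$, subtract such an extension of $v|_{\mathcal O^+}$. The remainder $u$ lives in the gaps. By \eqref{eq:out} and the inequalities of Morrey and H\"older, its part in cell $k$ has an extension $u_k\in W_0^{1,p}(T_kK)$ with
\[
\|u_k\|_{L^\infty}+\|\nabla u_k\|\lesssim\varepsilon_k^{-1/p}r_k^{1-3/p}\|\nabla u\|_{L^p}
=k^{1/p}r_k^{1-5/p}\|\nabla u\|_{L^p}.
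\]
These bounds are summable too.

On each side we have thus proved the $L^\infty$ bound and constructed a bounded extension $W^{1,p}(\Theta)\to H^1(\R^3)$. Away from the origin, which has capacity zero, $\Gamma$ is Lipschitz. A test function $w$ and the extension of $w|_\Theta$ therefore agree quasi-everywhere on $\Gamma$. This proves $p$-admissibility.

For $v\in H^1(\Theta)$ make the same two decompositions. The extended part depends compactly on $v$ in $L^2(\Theta)$, and so does the remainder in each single cell. In cell $k$ the remainder satisfies $\|u\|\lesssim r_k\|\nabla u\|$. The embedding is thus a norm limit of compact operators.

\emph{Step 4: the range is not closed.} Let $e_1,e_2,e_3$ be the coordinate vectors, and put
\[
j_k^+=r_k^{-2}e_31_{T_kS_{\varepsilon_k}},\qquad\rho_k=\dv j_k^+ .
\]
The charge $\rho_k$ consists of opposite unit charges on the two plates of the gap, and
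\[
\|\rho_k\|_\E\le\|j_k^+\|=(\varepsilon_k/r_k)^{1/2}.
\]
Solving a Neumann problem in the connected Lipschitz domain $T_kM_{\varepsilon_k}$ gives $j_k^-\in L^2$, supported in its closure, with $\dv j_k^-=\rho_k$. By Lemma~\ref{lem:glue}, $\rho_k\in\dv X_1$.

Choose a smooth $\eta$ with $\eta(t)=0$ for $t\le\frac54$ and $\eta(t)=1$ for $t\ge\frac74$. Choose $\chi\in C_c^\infty(K\cap\{x_3>1\})$ equal to one near $A\cap\{x_3\ge2\}$. Put
\[
\phi=\eta'(x_1)\chi e_1,\qquad\phi_k=r_k^{-1}\phi\circ T_k^{-1},\qquad\text{so that}\quad\|\nabla\phi_k\|\lesssim r_k^{-1/2}.
\]
There is a test function $w_k$ equal to $\eta((T_k^{-1}x)_1)$ near the $k$th hook and to zero near the rest of $\Gamma$. It satisfies $\nabla w_k=\phi_k$ near $\Gamma$ and $|\langle\rho_k,w_k\rangle|=1$. Any $j\in X_1$ with $\dv j=\rho_k$ therefore obeys $1=|\langle j,\phi_k\rangle|\lesssim r_k^{-1/2}\|j\|_\E$. Consequently
\begin{equation}\label{eq:lower}
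c_P\gtrsim\frac{r_k^{1/2}}{(\varepsilon_k/r_k)^{1/2}}=r_k\varepsilon_k^{-1/2}=k^{1/2}
\end{equation}
for all $k$. Lemma~\ref{lem:hodge} completes the proof of (i).

For (ii), keep only the first cell and let its gap parameter $\varepsilon$ tend to zero. Subtract the mean over $Q$ or $\mathcal O^+$, and use the decompositions of Step~3 with \eqref{eq:in2} and with \eqref{eq:out} for $p=2$. This gives $\Lambda\lesssim\varepsilon^{-1/2}$. The computation in \eqref{eq:lower} gives $c_P\gtrsim\varepsilon^{-1/2}$, and then $\Lambda\to\infty$ by Proposition~\ref{prop:const}.
\end{proof}

\begin{remark}
With the gaps closed, the argument of Step~3 shows that $\mathcal O^-$ and its exterior are extension sets. Their common boundary has $\beta_1=\infty$. The first-kind operators on it have closed range and an infinite-dimensional nullspace, and the tangential traces are not both onto.
\end{remark}

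\section{Conclusion}

In three dimensions, the first-kind Dirac equations are governed by scalar inequalities and topology. On closed surfaces, the Fredholm theorem of \cite{SH} is equivalent to \eqref{P} and \eqref{PG}, and the second of these does not follow from the first. For closed surfaces of zero volume, the full trace calculus is available exactly under two-sided $H^1$-extension. The exponent $6$ and the linear dependence on the extension constant cannot be improved.

Our criterion \eqref{PG} is analytic, and we have no purely geometric equivalent of it. The reduction to scalar inequalities also uses that the surface complex has only two nontrivial differentials. We make no claim in higher dimensions, where the Lipschitz theory of \cite{SHK} applies.

\begin{thebibliography}{99}\small
\bibitem{AH} D.~R. Adams and L.~I. Hedberg, \emph{Function Spaces and Potential Theory}, Springer, 1996.
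\bibitem{BS} G. Bouchitt\'e and B. Schweizer, \emph{Homogenization of Maxwell's equations in a split ring geometry}, Multiscale Model. Simul. 8 (2010), 717--750.
\bibitem{Bredon} G.~E. Bredon, \emph{Sheaf Theory}, 2nd ed., Springer, 1997.
\bibitem{BCS} A. Buffa, M. Costabel and D. Sheen, \emph{On traces for $H(\curl,\Omega)$ in Lipschitz domains}, J. Math. Anal. Appl. 276 (2002), 845--867.
\bibitem{CCRT} R. Cervera, P. Ciarlet, A. Rozanova-Pierrat and A. Teplyaev, \emph{Tangential and normal traces for extension domains with non-Lipschitz boundaries}, arXiv:2608.12930.
\bibitem{CWS} S.~N. Chandler-Wilde and S. Sadeghi, \emph{Integral equation methods for scattering by general compact obstacles: wavenumber-explicit estimates}, arXiv:2601.19456.
\bibitem{CHRT} G. Claret, M. Hinz, A. Rozanova-Pierrat and A. Teplyaev, \emph{Layer potential operators for transmission problems on extension domains}, arXiv:2403.11601.
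\bibitem{EE} D.~E. Edmunds and W.~D. Evans, \emph{Spectral Theory and Differential Operators}, Oxford University Press, 1987.
\bibitem{HKT} P. Haj\l asz, P. Koskela and H. Tuominen, \emph{Sobolev embeddings, extensions and measure density condition}, J. Funct. Anal. 254 (2008), 1217--1234.
\bibitem{HLZ} R. Hiptmair, J. Li and J. Zou, \emph{Universal extension for Sobolev spaces of differential forms and applications}, J. Funct. Anal. 263 (2012), 364--382.
\bibitem{HPS} R. Hiptmair, D. Pauly and E. Schulz, \emph{Traces for Hilbert complexes}, J. Funct. Anal. 284 (2023), 109905.
\bibitem{Jones} P.~W. Jones, \emph{Quasiconformal mappings and extendability of functions in Sobolev spaces}, Acta Math. 147 (1981), 71--88.
\bibitem{KS} D. Kinderlehrer and G. Stampacchia, \emph{An Introduction to Variational Inequalities and Their Applications}, Academic Press, 1980.
\bibitem{LS} P. Leopardi and A. Stern, \emph{The abstract Hodge--Dirac operator and its stable discretization}, SIAM J. Numer. Anal. 54 (2016), 3258--3279.
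\bibitem{Licht} M.~W. Licht, \emph{Universal extension operators for de Rham complexes on bounded Lipschitz domains}, arXiv:2611.39464.
\bibitem{PWW} R. Picard, N. Weck and K.-J. Witsch, \emph{Time-harmonic Maxwell equations in the exterior of perfectly conducting, irregular obstacles}, Analysis 21 (2001), 231--263.
\bibitem{SH} E. Schulz and R. Hiptmair, \emph{First-kind boundary integral equations for the Dirac operator in 3D Lipschitz domains}, arXiv:2012.11994.
\bibitem{SHK} E. Schulz, R. Hiptmair and S. Kurz, \emph{Boundary integral exterior calculus}, J. Eur. Math. Soc. (2025), doi:10.4171/jems/1621.
\end{thebibliography}

\end{document}
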